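\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\Vol{{\operatorname{Vol}}}
\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Bf{{\mathbf f}}
\newcommand\Bh{{\mathbf h}}
\newcommand\Bu{{\mathbf u}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bw{{\mathbf w}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\Bz{{\mathbf z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The least singular value of random symmetric matrices]{An elementary proof of Nguyen's bound on the least singular value of random symmetric matrices}
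\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n=F_n+X_n$ be the sum of a fixed real symmetric matrix with entries of size at most $n^\gamma$ and a random symmetric matrix whose entries on and above the diagonal are iid with mean zero and variance one. A theorem of Hoi Nguyen states that each $B>0$ admits an $A>0$ with $\P(\sigma_n(M_n)\le n^{-A})\le n^{-B}$. We give a short, self-contained proof. It uses no Fourier analysis, and it replaces the inverse Littlewood-Offord theorems by a volume estimate in dimension $\log^3 n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n=F_n+X_n$ be an $n$ by $n$ matrix obtained from a fixed matrix $F_n$ by adding random noise $X_n$. We are interested in lower bounds for its least singular value
$$\sigma_n(M_n)=\min_{\|\Bv\|_2=1}\|M_n\Bv\|_2$$
that allow the noise to be discrete and $F_n$ to be much larger than the noise. For noise with independent entries, such a bound is due to Tao and Vu.

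\begin{theorem}\cite[Theorem 2.1]{TV}\label{theorem:TV}
Given $B,\gamma>0$, one can find $A>0$ such that $\P(\sigma_n(M_n)\le n^{-A})\le n^{-B}$ for large $n$, provided that the entries of $F_n$ have size at most $n^\gamma$ and those of $X_n$ are independent, with a fixed common law of mean zero and variance one.
\end{theorem}

Their argument rests on inverse Littlewood-Offord theory. Jain \cite{J} later found a proof based on the counting method of Ferber, Jain, Luh and Samotij \cite{FJLS}.

Symmetric noise is harder to handle, since the rows are then dependent. That a symmetric sign matrix is invertible with probability $1-o(1)$ was first shown by Costello, Tao and Vu \cite{CTV}. Nguyen \cite{Ng} proved the symmetric analogue of Theorem \ref{theorem:TV} under the following hypothesis.

\begin{condition}[Anti-concentration]\label{condition}
The real random variable $\xi$ satisfies $\E\xi=0$, $\E\xi^2=1$ and
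$$\P(c_1\le|\xi-\xi'|\le c_2)\ge c_3$$
for an independent copy $\xi'$ and some constants $0<c_1<c_2$ and $c_3>0$.
\end{condition}

\begin{theorem}[Main theorem, \cite{Ng}]\label{theorem:main}
For all $B,\gamma>0$ there is $A>0$ with the following property. Let $F_n$ be real symmetric with $|f_{ij}|\le n^\gamma$. Let $X_n$ be symmetric, its entries $x_{ij}$, $i\le j$, being iid copies of a variable $\xi$ as in Condition \ref{condition}. Then, for $n\ge n_0(B,\gamma,c_1,c_3)$,
$$\P(\sigma_n(F_n+X_n)\le n^{-A})\le n^{-B}.$$
\end{theorem}

\begin{remark}
Our proof gives $A=(2\lceil 10B\rceil+46)(B+\gamma+4)$. The restriction to large $n$ is implicit in \cite{Ng}. It is also necessary, as a $2$ by $2$ symmetric sign matrix is singular with probability $1/2$.
\end{remark}

The proof in \cite{Ng} starts from the inverse theorem of Nguyen and Vu \cite{NgV} for linear forms. It derives inverse theorems for bilinear and quadratic forms, and then counts vectors whose coordinates lie near generalized arithmetic progressions.

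The other results known to us do not contain Theorem \ref{theorem:main}. Vershynin \cite{V}, Jain, Sah and Sawhney \cite{JSS}, and Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS2} obtain much sharper tail bounds, but for matrices of norm $O(\sqrt n)$ whose off-diagonal entries are centered and have at least four moments. Farrell and Vershynin \cite{FV} allow any symmetric $F_n$ but need a bounded density. Liang, Yu and Yu \cite{LYY} allow any symmetric $F_n$ and discrete noise, and prove an exponential bound, but for exact singularity only.

In this note we prove Theorem \ref{theorem:main} without describing the arithmetic structure of any vector. There are no progressions, least common denominators or characteristic functions. We need two short lemmas on linear forms, and we prove both. The only outside tools are Fubini's theorem and the inequalities of Chebyshev, Cauchy-Schwarz and Hoeffding.

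Several of the ideas are borrowed. The passage from a quadratic form to the vectors $M_{n-1}^{-1}\By$ follows Vershynin \cite{V} and uses the decoupling of \cite{CTV}; as in Ferber and Jain \cite{FJ}, we take $\By$ of small support. Using a few columns to make the rows independent is also from \cite{V}. The closest work is \cite{JSS}, where a vector is cut into blocks whose anti-concentration is combined by an inequality of Kesten's type. The union bound over level sets comes from Rudelson and Vershynin \cite{RV}, and the use of several scales to absorb the norm of $F_n$ from \cite{TV,Ng}. Finally, our volume estimate (Lemma \ref{lemma:cover}) is a metric version of the argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, who count hyperplanes by sampling vectors from them and applying Odlyzko's lemma \cite{O}. A more delicate double counting with an auxiliary matrix appears in \cite{CJMS1}. What we add is the observation that on very short blocks this crude estimate loses only logarithmic factors, while Kesten's inequality gains a power of $n$.

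{\bf Notation}. The concentration function of a real random variable $Z$ is
$$Q(Z,\beta):=\sup_a\P(|Z-a|\le\beta).$$
It does not increase when an independent variable is added to $Z$. We write $\Bv_I$ for the restriction of a vector $\Bv$ to an index set $I$, and $\Bx=(x_1,\dots,x_{n-1})$ for a vector of iid copies of $\xi$. Cubes are parallel to the axes. Throughout, $n$ is large, and implied constants depend only on $B,\gamma,c_1,c_3$.

\section{The approach to prove Theorem \ref{theorem:main}}\label{section:approach}

Put $c:=\min(c_1/3,c_3/4)$ and
$$m:=\lceil\log^3n\rceil,\qquad s:=\lceil\sqrt n\rceil,\qquad L:=n^{B+\gamma+4},\qquad J:=\lceil10B\rceil+20.$$
We work with the scales and probabilities
$$\beta_j:=L^{-j-2},\qquad p_j:=(1-c)n^{-j/5}\qquad(0\le j\le J),$$
all of which are at least $n^{-O(1)}$. We define $A$ by $n^{-A}=\beta_J^2/L^2$.

Let $\zeta$ be $\xi$ conditioned on the event $|\xi|\le m$, which has probability at least $1-m^{-2}$. Condition \ref{condition} gives $Q(\xi,c)^2\le\P(|\xi-\xi'|\le2c)\le1-c_3$, whence $Q(\xi,c)\le1-2c$. Therefore
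\begin{equation}\label{eqn:single}
Q(\xi,c)\le1-c\qquad\text{and}\qquad Q(\zeta,c)\le1-c.
\end{equation}
For $\Bu\in\R^m$ and iid copies $\zeta_1,\dots,\zeta_m$ of $\zeta$, set
$$\rho_\beta(\Bu):=Q(\zeta_1u_1+\dots+\zeta_mu_m,\beta).$$

\begin{definition}
Fix $\lfloor(n-1)/m\rfloor$ disjoint $m$-element subsets of $\{1,\dots,n-1\}$, called {\it blocks}. A block $I$ is {\it $j$-good} for $\Bv\in\R^{n-1}$ if $\rho_{\beta_j}(\Bv_I)\le p_j$. Let
$$V_j:=\{\Bv\in\R^{n-1}:\ \|\Bv\|_\infty=1,\ \text{fewer than $2s$ blocks are $j$-good for $\Bv$}\}.$$
A vector is {\it sparse} if it has at most $sm$ nonzero coordinates. A matrix is {\it tame} if each of its rows has $\ell^1$ norm at most $L$.
\end{definition}

Let $M_{n-1}$ be $M_n$ without its first row and column. As in \cite{Ng}, there are two steps. The first uses the randomness of the deleted row, and the second that of $M_{n-1}$.

\begin{theorem}[Step 1]\label{theorem:step1}
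Let $N$ be a fixed invertible symmetric matrix of order $n-1$ such that $N\Bv$ is not sparse for any $\Bv\in V_J$. Let $g$ be the largest absolute value of an entry of $G:=N^{-1}$. Then, for every $\Bf\in\R^{n-1}$,
$$Q\big((\Bf+\Bx)^TG(\Bf+\Bx),\ \beta_J^2g\big)\le\sqrt{2p_J}.$$
\end{theorem}

\begin{theorem}[Step 2]\label{theorem:step2}
Uniformly over all real symmetric $F_n$,
$$\P(\text{$M_{n-1}$ is tame, and $M_{n-1}\Bv$ is sparse for some $\Bv\in V_J$})\le e^{-\Omega(n)}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}, assuming the two steps]
Only countably many numbers are, with positive probability, an eigenvalue of a principal submatrix of $M_n$. So after adding a suitable $\tau\in(0,n^{-A})$ to the diagonal entries of $F_n$, all these submatrices are almost surely invertible. It suffices to bound $\P(\sigma_n(M_n)\le2n^{-A})$ for the new matrix. By Chebyshev's inequality, with probability at least $1-n^{-2B-2}$ we have $|x_{ij}|\le n^{B+2}$ for all $i,j$, and then $M_n$ is tame.

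Suppose that $M_n$ is tame and has an eigenvalue $\lambda$ with $|\lambda|\le2n^{-A}$. At the cost of a factor $n$ in probability, we may assume that a corresponding eigenvector is largest in its first coordinate. Write it as $(1,\Bv)$ with $\|\Bv\|_\infty\le1$, and write the first row of $M_n$ as $(d,\Bh)$. Then
$$d+\Bh^T\Bv=\lambda,\qquad \Bh+M_{n-1}\Bv=\lambda\Bv.$$
Define $G$ and $g$ as above, with $N=M_{n-1}$. The second equation gives $\Bv=\lambda G\Bv-G\Bh$, which we substitute into the first. Since $1=(M_{n-1}G)_{11}\le Lg$, we get
\begin{equation}\label{eqn:schur}
|d-\Bh^TG\Bh|=|\lambda|\,|1-\Bh^TG\Bv|\le2n^{-A}(Lg+nLg)\le\beta_J^2g.
\end{equation}
Now $d$, $\Bh$ and $M_{n-1}$ are independent, and $\Bh$ is distributed as $\Bf+\Bx$ for a fixed $\Bf$. Condition on $d$ and on a tame $M_{n-1}$ outside the event of Theorem \ref{theorem:step2}. By Theorem \ref{theorem:step1}, the probability that $|d-\Bh^TG\Bh|\le\beta_J^2g$ is at most $\sqrt{2p_J}\le2n^{-B-2}$. Altogether,
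\[
\P(\sigma_n(M_n)\le2n^{-A})\le n^{-2B-2}+n\big(e^{-\Omega(n)}+2n^{-B-2}\big)\le n^{-B}.\qedhere
\]
\end{proof}

Section \ref{section:linear} supplies the two lemmas on linear forms. Steps 1 and 2 are then carried out in Sections \ref{section:step1} and \ref{section:step2}.

\section{Two lemmas on linear forms}\label{section:linear}

The first lemma says that a sum of $k$ independent terms is less concentrated than its terms, by a factor of about $\sqrt k$. It is a weak form of an inequality of Kesten \cite{K}, and Appendix \ref{appendix} contains a direct proof.

\begin{lemma}[Kesten's inequality]\label{lemma:Kesten}
If $Z_1,\dots,Z_k$ are independent and $Q(Z_i,\beta)\le p<1$ for all $i$, then
$$Q(Z_1+\dots+Z_k,\beta)\le\frac{12p}{(1-p)\sqrt k}+e^{-k/5}.$$
\end{lemma}

\begin{corollary}\label{cor:gain}
Let $0\le j\le J$, and let $S$ be a union of $s$ blocks that are $j$-good for $\Bv$. Then
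$$Q\Big(\sum_{i\in S}x_iv_i,\ \beta_j\Big)=O(p_jn^{-1/4}).$$
In particular, the left side is at most $p_j$.
\end{corollary}

\begin{proof}
Call a block in $S$ {\it bounded} if $|x_i|\le m$ for all its indices $i$. Each block fails to be bounded with probability at most $1/m$, independently of the others. So at least $s/2$ are bounded, except with probability at most $2^sm^{-s/2}$. Condition on the set of bounded blocks and on the $x_i$ in the other blocks. The remaining $x_i$ are then iid copies of $\zeta$, so Lemma \ref{lemma:Kesten} applies to the sums over the bounded blocks, with $p=p_j\le1-c$. We obtain the bound $O(p_j/\sqrt s)+e^{-\Omega(s)}=O(p_jn^{-1/4})$.
\end{proof}

The second lemma takes the place of the inverse theorems. A vector with large $\rho_\beta$ has a fair chance of being almost annihilated by an auxiliary random matrix, whereas a matrix with a large minor almost annihilates only a small volume of vectors.

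\begin{lemma}[Covering lemma]\label{lemma:cover}
Let $0\le j\le J$, $\beta=\beta_j$ and $p=p_j$. The set
$$U:=\{\Bu\in[-1,1]^m:\rho_\beta(\Bu)>p\}$$
can be covered by at most $(Cm^2/p)^m$ cubes of side $\beta$, where $C=O(1)$.
\end{lemma}

\begin{proof}
Let $K\subset[-2,2]^m$ be the union of the cubes of the grid $\beta\Z^m$ that meet $U$. Put $t:=\lceil\log^2n\rceil$ and $r:=m-t$, so that
$$(1-c)^t\le p/2\qquad\text{and}\qquad\beta^{-t}=e^{O(m)}.$$
Let $\Bz_0,\dots,\Bz_r$ be independent copies of $(\zeta_1,\dots,\zeta_m)$, and let $R$ be the $r$ by $m$ matrix with rows $\Bz_1-\Bz_0,\dots,\Bz_r-\Bz_0$. Call $R$ {\it regular} if it has an $r$ by $r$ minor of absolute value at least $c^r$. We claim that, for each $\Bu\in K$,
\begin{equation}\label{eqn:claim}
\P(R\text{ is regular and }\|R\Bu\|_\infty\le4m^2\beta)\ge(p/2)^m.
\end{equation}

Since $\Bu$ is within $\ell^\infty$ distance $\beta$ of $U$ and $\|\Bz_i\|_1\le m^2$, there is a slab
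$$H=\{\Bz\in\R^m:|\langle\Bz,\Bu\rangle-a|\le2m^2\beta\}$$
with $\P(\Bz_i\in H)\ge p$. Let $E_i$ be the event that $\Bz_0,\dots,\Bz_i\in H$ and that the first $i$ rows of $R$ have an $i$ by $i$ minor $D$ with $|D|\ge c^i$. The empty minor equals one, so $\P(E_0)\ge p$.

For $i<r$, fix $\Bz_0,\dots,\Bz_i$ satisfying $E_i$, choose such a minor $D$, and expose the coordinates of $\Bz_{i+1}$ in its columns. Adjoining row $i+1$ and any other column $k$ gives a minor $\pm D\,(z_{i+1,k}-a_k)$, where $a_k$ is already determined. There are at least $t$ such columns, and the $z_{i+1,k}$ are independent. By \eqref{eqn:single}, the probability that all these minors are smaller than $c^{i+1}$ in absolute value is at most $(1-c)^t\le p/2$. Subtracting this from $\P(\Bz_{i+1}\in H)$ gives $\P(E_{i+1}\mid E_i)\ge p/2$. Thus $\P(E_r)\ge(p/2)^m$, which proves \eqref{eqn:claim}.

On the other hand, for a fixed regular $R$,
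$$\Vol\{\Bu\in[-2,2]^m:\|R\Bu\|_\infty\le4m^2\beta\}\le4^t(8m^2\beta/c)^r.$$
To see this, fix the $t$ coordinates outside the large minor and change variables linearly in the other $r$. Integrating \eqref{eqn:claim} over $K$ and using Fubini's theorem, we find that the number of cubes in $K$ is
\[
\beta^{-m}\Vol(K)\le(2/p)^m\,4^t(8m^2/c)^r\beta^{-t}\le(Cm^2/p)^m.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem:step1}}\label{section:step1}

Write $\beta=\beta_J$ and $q(\Bx)=(\Bf+\Bx)^TG(\Bf+\Bx)$. Choose a column of $G$, say the $k$-th, with an entry of absolute value $g$, and write it as $g\Bw$. Then $\|\Bw\|_\infty=1$ and $N\Bw$ has only one nonzero coordinate, so $\Bw\notin V_J$. Let $S$ be a union of $s$ blocks that are $J$-good for $\Bw$.

Split $\Bx=\By+\Bz$, with $\By$ supported on $S$ and $\Bz$ on its complement. Let $\By'$ be an independent copy of $\By$, and put $\Bu:=G(\By-\By')$. Then
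$$q(\By+\Bz)-q(\By'+\Bz)=2\langle\Bz,\Bu\rangle+q(\By)-q(\By').$$
For any $a$, the Cauchy-Schwarz inequality with respect to $\Bz$ therefore gives
\begin{align}
\P(|q(\Bx)-a|\le\beta^2g)^2
&\le\P\big(|q(\By+\Bz)-a|\le\beta^2g,\ |q(\By'+\Bz)-a|\le\beta^2g\big)\nonumber\\
&\le\P\big(|\langle\Bz,\Bu\rangle+\tfrac12(q(\By)-q(\By'))|\le\beta^2g\big).\label{eqn:decouple}
\end{align}

As $G$ is symmetric, $u_k=g\langle\Bw,\By-\By'\rangle$. Corollary \ref{cor:gain}, applied to $\Bw$, shows that $\|\Bu\|_\infty\le\beta g$ with probability at most $p_J$.

Now fix $\By,\By'$ with $\|\Bu\|_\infty>\beta g$, and put $\Bv:=\Bu/\|\Bu\|_\infty$. The vector $N\Bu=\By-\By'$ is sparse, so $\Bv\notin V_J$. Hence at least $s$ blocks outside $S$ are $J$-good for $\Bv$. By Corollary \ref{cor:gain} again, the event in \eqref{eqn:decouple} has conditional probability at most $Q(\langle\Bz,\Bv\rangle,\beta)\le p_J$. So the right side of \eqref{eqn:decouple} is at most $2p_J$. \qed

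\section{Proof of Theorem \ref{theorem:step2}}\label{section:step2}

Write $N=M_{n-1}$. The sets $W_0:=V_0$ and $W_j:=V_j\setminus V_{j-1}$, $1\le j\le J$, cover $V_J$. There are at most $n^{sm}=e^{o(n)}$ index sets $T$ of size $sm$. It is thus enough to show, for fixed $j$ and $T$, that the event
$$\mathcal E:=\{\text{$N$ is tame, and $N\Bv$ is supported in $T$ for some $\Bv\in W_j$}\}$$
has probability at most $e^{-\Omega(n)}$.

Suppose that $W_j$ is covered by $h$ cubes of side $\delta$. Choose a point $\Bu\in W_j$ in each cube that meets $W_j$. On $\mathcal E$, one of the chosen points satisfies $|(N\Bu)_i|\le L\delta$ for all $i\notin T$. To each $\Bu\in W_j$ we shall assign an index set $S=S(\Bu)$ of size at most $sm$. Condition on all entries of $N$ except those with exactly one index in $S$. The coordinates $(N\Bu)_i$, $i\notin S$, are then independent, and each is distributed as a translate of $\sum_{k\in S}x_ku_k$. The union bound gives
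\begin{equation}\label{eqn:union}
\P(\mathcal E)\le h\,\sup_{\Bu\in W_j}Q\Big(\sum_{k\in S(\Bu)}x_ku_k,\ L\delta\Big)^{n-1-2sm}.
\end{equation}

To construct the covers, call a coordinate of $\Bv\in W_j$ {\it free} if it lies in a $j$-good block or in no block. There are at most $2sm$ free coordinates. When $\delta\ge n^{-O(1)}$, their positions, and intervals of length $\delta$ containing their values, can be specified in $n^{O(sm)}=e^{o(n)}$ ways. It remains to cover the blocks that are not $j$-good.

\medskip

{\bf Case 1.} $j=0$. Take $\delta=c/L$. By \eqref{eqn:single}, a block containing a coordinate with $|v_i|\ge\beta_0/c$ is $0$-good. So every coordinate that is not free lies in $[-\beta_0/c,\beta_0/c]$, an interval of length less than $\delta$, and we can take $h=e^{o(n)}$. Let $S(\Bu)$ consist of one index $k$ with $|u_k|=1$. Then \eqref{eqn:single} and \eqref{eqn:union} yield
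$$\P(\mathcal E)\le e^{o(n)}(1-c)^{n-1-2sm}=e^{-\Omega(n)}.$$

{\bf Case 2.} $j\ge1$. Take $\delta=\beta_j$, so that $L\delta=\beta_{j-1}$. Applying Lemma \ref{lemma:cover} to each block that is not $j$-good, we can take $h\le e^{o(n)}(Cm^2/p_j)^n$. A point $\Bu\in W_j$ lies outside $V_{j-1}$, so we can let $S(\Bu)$ be a union of $s$ blocks that are $(j-1)$-good for $\Bu$. By Corollary \ref{cor:gain}, the concentration function in \eqref{eqn:union} is
$$O(p_{j-1}n^{-1/4})=O(p_jn^{-1/20}).$$
Replacing the exponent $n-1-2sm$ by $n$ costs a factor $n^{O(sm)}=e^{o(n)}$, after which the powers of $p_j$ cancel:
$$\P(\mathcal E)\le e^{o(n)}\Big(\frac{Cm^2}{p_j}\cdot O(p_jn^{-1/20})\Big)^n=\big(O(m^2n^{-1/20})\big)^n\le e^{-n}.$$
This proves Theorem \ref{theorem:step2}. \qed

\appendix

\section{Proof of Lemma \ref{lemma:Kesten}}\label{appendix}

We adapt the standard proof that a monotone Boolean function of $k$ variables has total influence at most $\sqrt k$. Realize each $Z_i$ as a nondecreasing function of $U_i$, where $U_1,\dots,U_k$ are independent and uniform on $(0,1)$. Fix $a$, and let $\psi$ equal $-1$, $0$ or $1$ according as $\sum_iZ_i$ lies to the left of, in, or to the right of $[a-\beta,a+\beta]$.

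Fix all variables but $U_i$, and write $\E_i$ for expectation over $U_i$. Then $\psi$ takes the values $-1,0,1$ on three consecutive intervals, of lengths $x,y,z$ say, where $x+y+z=1$ and $y\le p$. Integration gives
$$\E_i\,\psi\cdot(2U_i-1)=x(1-x)+z(1-z)=2xz+y(1-y)\ge(1-p)(xz+y).$$
On the middle interval we have $U_i(1-U_i)\le(x+y)(y+z)=xz+y$. Hence
$$\E_i\,\mathbf 1_{\psi=0}\,U_i(1-U_i)\le p(xz+y)\le\frac p{1-p}\,\E_i\,\psi\cdot(2U_i-1).$$
Take expectations and sum over $i$. With $W:=\sum_iU_i(1-U_i)$, we get
$$\E\,\mathbf 1_{\psi=0}W\le\frac p{1-p}\,\E\Big|\sum_i(2U_i-1)\Big|\le\frac{p\sqrt k}{1-p}.$$
The terms of $W$ are independent, lie in $[0,1/4]$ and have mean $1/6$, so Hoeffding's inequality gives $\P(W<k/12)\le e^{-2k/9}$. Therefore
$$\P(\psi=0)\le\frac{12}k\,\E\,\mathbf 1_{\psi=0}W+\P(W<k/12)\le\frac{12p}{(1-p)\sqrt k}+e^{-k/5},$$
as required. \qed

\end{document}
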